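\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[hidelinks]{hyperref}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hf}{\tfrac{1}{2}}
\newcommand{\qr}{\tfrac{1}{4}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\title{The kissing number of the four-dimensional cross-polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The translative kissing number of the four-dimensional cross-polytope $K_4$ is shown to be $40$. The optimal configuration is proved to be unique up to signed permutations of coordinates: it consists of the shortest vectors of the lattice $D_4^+$. Both statements were previously known only for lattice configurations, by a theorem of Miller. It follows that the $D_4^+$ packing is, up to symmetry, the only packing by translates of $K_4$ in which every member touches $40$ others. The proof is elementary and uses no computer calculations.
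\end{abstract}

\section{Introduction}

How many non-overlapping translates of a convex body $C\subset\R^n$ can touch $C$? The answer is the \emph{translative kissing number} $\kappa_T(C)$, and the corresponding maximum over lattice packings is the \emph{lattice kissing number} $\kappa_L(C)$. Hadwiger \cite{hadwiger} proved that $\kappa_T(C)\leq 3^n-1$, with equality for the cube. Exact values for other bodies are scarce, especially beyond dimension three; see the survey \cite{swanepoel}. For the Euclidean ball in $\R^4$, the value $24$ was established by Musin \cite{musin}, and the uniqueness of the optimal configuration by de Laat, Leijenhorst and de Muinck Keizer \cite{delaat}, with the help of semidefinite programming.

This article concerns the cross-polytope $K_n$, the unit ball of the $\ell^1$-norm on $\R^n$. Its translative kissing number is $2$, $8$ and $18$ for $n=1,2,3$, the last value being due to Robins and Salowe \cite{robins} and to Larman and Zong \cite{larman}. Dimension four is the first in which the checkerboard lattice $D_n$ fails to be optimal: eight more translates fit between the $32$ that it provides. Miller \cite{miller} showed that the resulting configuration, which comes from the lattice $D_4^+$, is the unique best one among lattices, so that $\kappa_L(K_4)=40$. The problem for arbitrary translates was left open there. We solve it.

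\begin{thm}\label{thm:main}
$\kappa_T(K_4)=40$. Every kissing configuration of $K_4$ with $40$ points is obtained from the set of shortest non-zero vectors of $D_4^+$ by a signed permutation of coordinates.
\end{thm}

The proof in \cite{miller} starts by sorting the shortest vectors of a lattice $L$ into classes modulo $2L$, which has no counterpart for general configurations. We use a weighting argument instead. After at most eight points have been set aside, each remaining point places weights on the $24$ edges and the $32$ triangles of $K_4$. Every point places a total weight of at least $2$, while an edge can receive at most $2$ and a triangle at most $\hf$. This gives the bound $8+\hf(48+16)=40$. The details are in Section \ref{sec:bound}. In Section \ref{sec:unique} we analyse the case of equality and classify the packings in which all members have $40$ neighbours.

Our method is specific to dimension four, and we do not improve the asymptotic bounds. Exponential upper and lower bounds for $\kappa_T(K_n)$ can be found in \cite{miller}, and lattices with kissing number $e^{\Omega(\sqrt n)}$ in \cite{bennett,laarhoven}. We leave open whether $\kappa_L(K_n)$ grows exponentially.

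\section{Preliminaries}
\label{sec:prelim}

We describe a translate $x+K_4$ by its center $x$. A \emph{kissing configuration} is then a set $S\subset\R^4$ with $\norm{x}_1=2$ for all $x\in S$ and $\norm{x-y}_1\geq 2$ for all distinct $x,y\in S$. Such a set is finite, and signed permutations of the coordinates take kissing configurations to kissing configurations. Throughout, $t^+=\max(t,0)$.

The vertices of $K_4$ are the eight vectors $\pm e_i$. We identify a face with its set of vertices. Thus an \emph{edge} is a set of two orthogonal vertices and a \emph{triangle} is a set of three pairwise orthogonal vertices. There are $24$ edges and $32$ triangles. For $x\in\R^4$ and a vertex $\alpha$, put $x(\alpha)=(x\cdot\alpha)^+$. The \emph{overlap} of two points is
\[
o(x,y)=\sum_\alpha\min(x(\alpha),y(\alpha)).
\]
In other words, it is the sum of $\min(|x_i|,|y_i|)$ over the positions in which $x$ and $y$ have the same sign. If $\norm{x}_1=\norm{y}_1=2$, then $\norm{x-y}_1=4-2o(x,y)$. Hence the separation condition in a kissing configuration reads
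\begin{equation}\label{eq:overlap}
o(x,y)\leq 1\qquad\text{for all distinct }x,y\in S.
\end{equation}

Let $D_4$ be the lattice of integer vectors with even coordinate sum, and let $D_4^+=D_4\cup\big(D_4+(\hf,\hf,\hf,\hf)\big)$. The set $\mathcal M$ of $\ell^1$-shortest non-zero vectors of $D_4^+$ consists of the $8$ vectors $\pm2e_i$, the $24$ vectors $\pm e_i\pm e_j$ with $i\neq j$, and the $8$ vectors $(\pm\hf,\pm\hf,\pm\hf,\pm\hf)$ with an even number of minus signs. It satisfies \eqref{eq:overlap}, so $\kappa_T(K_4)\geq40$.

\section{An upper bound for $\kappa_T(K_4)$}
\label{sec:bound}

In this section we prove that $\kappa_T(K_4)\leq40$. Most of the work concerns the points of
\[
\mathcal B=\{y\in\R^4:\norm{y}_1=2,\ \norm{y}_\infty\leq1\}.
\]
A point $y\in\mathcal B$ marks the interval $1-y(\beta)<s<y(\alpha)$ on each edge $\{\alpha,\beta\}$, and by \eqref{eq:overlap} different points of a configuration mark disjoint intervals. In dimension three the lengths marked by each point add up to $1$, and this already gives the bound $6+12=18$. In dimension four a point such as $(\hf,\hf,\hf,\hf)$ marks nothing. We compensate in two ways: the middle part of each edge is given more weight, and the triangles are brought in.

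Define odd functions on $[-\hf,\hf]$ by
\[
\tau(t)=\max\big(-\hf,\min(2t,\hf)\big),\qquad G(t)=t+\tau(t).
\]
The function $G$ is strictly increasing, and $G(\hf)=1$. For $y\in\mathcal B$, an edge $E=\{\alpha,\beta\}$ and a triangle $F$, put
\begin{align*}
w_E(y)&=\Big(G\big(y(\alpha)-\hf\big)+G\big(y(\beta)-\hf\big)\Big)^+,\\
\nu_F(y)&=\sum_{\{\alpha,\beta\}\subset F}\big(1-y(\alpha)-y(\beta)\big)^+,\\
w_F(y)&=\Big(\min\big(\min_{\alpha\in F}y(\alpha),\ \hf-\nu_F(y)\big)\Big)^+.
\end{align*}
The \emph{total weight} of $y$ is $W(y)=\sum_Ew_E(y)+\sum_Fw_F(y)$, where the sums run over all edges and all triangles.

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:main}]
Let $S$ be a kissing configuration and let $Y=S\cap\mathcal B$. As in \cite{miller}, for each vertex $\alpha$ at most one point $x\in S$ has $x(\alpha)>1$. Therefore $|S\setminus Y|\leq8$. By Lemmas \ref{lem:edge}, \ref{lem:triangle} and \ref{lem:weight} below,
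\begin{equation}\label{eq:count}
2|Y|\leq\sum_{y\in Y}W(y)\leq 24\cdot2+32\cdot\hf=64.
\end{equation}
Thus $|S|\leq 8+32=40$.
\end{proof}

\subsection{The weight of an edge}

\begin{lem}\label{lem:edge}
Let $Y\subset\mathcal B$ be a kissing configuration and let $E=\{\alpha,\beta\}$ be an edge. The intervals
\[
I(y)=\{s:1-y(\beta)<s<y(\alpha)\},\qquad y\in Y,
\]
are pairwise disjoint subsets of $(0,1)$, and $\sum_{y\in Y}w_E(y)\leq2$. If equality holds, they cover all but finitely many points of $(0,1)$.
\end{lem}

\begin{proof}
If $s\in I(x)\cap I(y)$ for distinct $x,y\in Y$, then $o(x,y)>s+(1-s)=1$, contrary to \eqref{eq:overlap}. The map $s\mapsto G(s-\hf)$ is an increasing homeomorphism from $[0,1]$ to $[-1,1]$. Since $G$ is odd, it takes $I(y)$ to an interval of length $w_E(y)$. Both remaining claims follow.
\end{proof}

\subsection{The weight of a triangle}

The next lemma is the main step. Its proof uses the fact that a triangle of $K_4$ lies in only two facets.

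\begin{lem}\label{lem:triangle}
Let $Y\subset\mathcal B$ be a kissing configuration and let $F$ be a triangle. Then $\sum_{y\in Y}w_F(y)\leq\hf$.
\end{lem}

\begin{proof}
We may take $F=\{e_1,e_2,e_3\}$. Write $w=w_F$, $\nu=\nu_F$ and $w(U)=\sum_{y\in U}w(y)$. Let $T=\{y\in Y:w(y)>0\}$, which we may assume to be non-empty. The letters $i,j,k$ will always denote $1,2,3$ in some order. A point $y\in T$ has $y_1,y_2,y_3>0$. Put
\[
y_0=|y_4|,\qquad n_k(y)=1-y_i-y_j=y_k+y_0-1,
\]
so that $\nu(y)=\sum_kn_k(y)^+$. For all $y\in T$ and all $k$,
\begin{equation}\label{eq:basic}
w(y)\leq y_k,\qquad w(y)+\nu(y)\leq\hf,\qquad n_k(y)<\hf,\qquad n_k(y)\leq y_0.
\end{equation}
The last inequality holds because $y_k\leq1$. Since $\sum_kn_k(y)=2y_0-1$, we also have
\begin{equation}\label{eq:basic2}
w(y)\leq\hf-(2y_0-1)^+\leq1-y_0=y_k-n_k(y).
\end{equation}
In particular $y_0<1$.

\medskip\noindent\emph{Step 1: arrows.}
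Let $y,z\in T$ be distinct. One of them, say $z$, satisfies $z_i\leq y_i$ and $z_j\leq y_j$ for two of the first three positions. If also $z_k\leq y_k$, then $o(y,z)\geq2-z_0>1$, which is impossible. So $y_k<z_k$ and $o(y,z)\geq z_i+z_j+y_k$. By \eqref{eq:overlap},
\begin{equation}\label{eq:arrow}
y_k\leq n_k(z).
\end{equation}
We draw an arrow from $y$ to $z$ with \emph{label} $k$. This is done once for each pair of points of $T$.

Split $T$ into two \emph{sides}, according to whether $y_4\geq0$ or $y_4<0$. If the above points $y,z$ lie on the same side, then the fourth position adds $\min(y_0,z_0)$ to their overlap. Hence $y_k+\min(y_0,z_0)\leq n_k(z)\leq z_0$. As $y_k>0$, this forces
\begin{equation}\label{eq:same}
y_0<z_0\qquad\text{and}\qquad y_k+y_0\leq n_k(z)<\hf .
\end{equation}

\medskip\noindent\emph{Step 2: colours.}
Say that $y\in T$ has \emph{colour} $k$ if $y_k+y_0<\hf$. In that case $y_i+y_j>\frac32$, and so $y_i,y_j>\hf$. It follows that a point has at most one colour, and by \eqref{eq:overlap} that at most one point has any given colour. By \eqref{eq:basic} and \eqref{eq:arrow}, every arrow leaving a point of colour $k$ has label $k$. For such a point $n_k(y)<0$, and each of the numbers $n_i(y)$, $n_j(y)$ and $n_i(y)+n_j(y)=y_0-y_k$ is at most $y_0$. Thus $\nu(y)\leq y_0$, and
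\begin{equation}\label{eq:coloured}
w(y)+\nu(y)\leq y_k+y_0\qquad\text{if $y$ has colour $k$.}
\end{equation}

\medskip\noindent\emph{Step 3: arrows with a common head.}
For distinct $x,y\in T$ and any $k$, we claim that
\begin{equation}\label{eq:two}
w(x)+w(y)\leq\max(x_k,y_k).
\end{equation}
We may suppose that the arrow goes from $x$ to $y$. If its label is $k$, then $w(x)\leq x_k$, while $w(y)\leq y_k-x_k$ by \eqref{eq:basic2} and \eqref{eq:arrow}. If its label is $i\neq k$, then \eqref{eq:basic} and \eqref{eq:arrow} give
\[
w(y)\leq\hf-n_i(y)\leq\hf-x_i,\qquad w(x)\leq\hf-n_j(x)=x_i+x_k-\hf .
\]
This proves \eqref{eq:two} in both cases.

Now let $z\in T$, and let $U\subset T$ be a set of points that all send arrows to $z$. Suppose that at most one point of $U$ has no colour. Then at most two of these arrows have any given label $k$. By \eqref{eq:basic}, \eqref{eq:arrow} and \eqref{eq:two}, their tails have total weight at most $n_k(z)^+$. Summing over $k$, we get
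\begin{equation}\label{eq:head}
w(U)\leq\nu(z).
\end{equation}

\medskip\noindent\emph{Step 4: conclusion.}
On each non-empty side, call the point with the largest value of $y_0$ the \emph{leader}. By \eqref{eq:same}, the leader is unique, and every other point of its side is coloured and sends an arrow to it. Call a point \emph{bad} if it is not a leader and it receives an arrow from the leader of the opposite side.

Suppose first that there is no bad point. If there are two leaders, let $z$ be the head of the arrow between them, and otherwise let $z$ be the only leader. All other points send arrows to $z$, and at most one of them has no colour. By \eqref{eq:head} and \eqref{eq:basic}, $w(T)\leq w(z)+\nu(z)\leq\hf$.

Suppose next that there is a bad point. We claim that some bad point $h$ receives arrows from all bad points on the side opposite to it. Bad points are coloured, so there are at most three of them, and one of the sides contains at most one. If this side contains none, any bad point will do. Otherwise let $g$ be its bad point. If $g$ sends an arrow to a bad point of the other side, take that point as $h$. If not, take $h=g$.

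Let $k$ be the colour of $h$, let $z$ be the leader of the side of $h$, and let $U$ consist of the leader and the bad points of the opposite side. Every point of $U$ sends an arrow to $h$, and at most one has no colour. By \eqref{eq:head}, \eqref{eq:coloured} and \eqref{eq:same},
\[
w(U)+w(h)\leq\nu(h)+w(h)\leq h_k+h_0\leq n_k(z).
\]
A point $x\in T$ outside $U\cup\{h,z\}$ is not a leader, and it either lies on the side of $z$ or is not bad. So it sends an arrow to $z$ and has some colour $i\neq k$, and $w(x)\leq x_i\leq n_i(z)$. Different points have different colours. Adding up, we again obtain $w(T)\leq w(z)+\nu(z)\leq\hf$.
\end{proof}

\subsection{The total weight of a point}

\begin{lem}\label{lem:weight}
$W(y)\geq2$ for every $y\in\mathcal B$. If $W(y)=2$, then up to a signed permutation $y$ has one of the following types.
\begin{align*}
\text{\rm(i)}&\quad (a,a,1-a,1-a),&&\hf\leq a\leq1,\\
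\text{\rm(ii)}&\quad (a,\tfrac32-a,\qr,\qr),&&\tfrac34\leq a\leq1,\\
\text{\rm(iii)}&\quad (1,b,c,d),&&\qr\leq b,c,d\leq\hf,\quad b+c+d=1.
\end{align*}
\end{lem}

\begin{proof}
We may assume that $y_1\geq y_2\geq y_3\geq y_4\geq0$. Put $u_i=y_i-\hf$, so that $|u_i|\leq\hf$ and $\sum_iu_i=0$. An edge or triangle containing a vertex $\alpha$ with $y(\alpha)=0$ gets weight zero. So only the faces of the facet $\{e_1,e_2,e_3,e_4\}$ contribute to $W(y)$. Its edges contribute
\[
A=\sum_{i<j}\big(G(u_i)+G(u_j)\big)^+,
\]
where $G(u_i)+G(u_j)$ has the sign of $u_i+u_j$. The triangle omitting $e_i$ contributes $\hf-\lambda_i$, where
\[
\lambda_i=\min\Big(\hf,\ \max\big(\nu_i,\ \max_{j\neq i}(-u_j)\big)\Big),\qquad
\nu_i=\sum_{\substack{j<l\\ j,l\neq i}}(-u_j-u_l)^+.
\]
Hence $W(y)=2+A-\Lambda$ with $\Lambda=\sum_i\lambda_i$, and we must compare $A$ with $\Lambda$.

If $u_1+u_4\geq0$, then the three pair sums involving $u_1$ are non-negative and the other three are non-positive. In that situation
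\begin{equation}\label{eq:casea}
\begin{gathered}
A=3G(u_1)+G(u_2)+G(u_3)+G(u_4),\\
\nu_1=2u_1,\quad\nu_2=-u_3-u_4,\quad\nu_3=-u_2-u_4,\quad\nu_4=-u_2-u_3.
\end{gathered}
\end{equation}

\medskip\noindent\emph{Case 1: $u_1+u_4\geq0$ and $u_2\leq0$.}
By \eqref{eq:casea}, $\lambda_1=\tau(u_1)$ and $\lambda_i=\nu_i$ for $i\geq2$. Thus $\Lambda=\tau(u_1)+2u_1$. For $t\geq0$ we have $G(t)\leq3t$, with equality only if $t\leq\qr$. Therefore $A\geq3G(u_1)-3u_1=3\tau(u_1)$, and
\[
A-\Lambda\geq2\big(\tau(u_1)-u_1\big)\geq0.
\]
Equality requires $u_1\in\{0,\hf\}$ and $u_4\geq-\qr$. Then $y$ has type (i) with $a=\hf$, or type (iii).

\medskip\noindent\emph{Case 2: $u_1+u_4\geq0$ and $u_2>0$.}
Write $u=(p,q,-r,-s)$ with $p\geq s\geq r\geq q>0$ and $p+q=r+s=2m$. By \eqref{eq:casea},
\begin{gather*}
(\lambda_1,\lambda_2,\lambda_3,\lambda_4)=(\tau(p),\tau(m),s,r),\\
A=2p+3\tau(p)+\tau(q)-\tau(r)-\tau(s).
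\end{gather*}
Using $p-m=m-q$, we find
\begin{align*}
A-\Lambda={}&\big[2(m-q)-\tau(m)+\tau(q)\big]+2\big[\tau(p)-\tau(m)\big]\\
&+\big[2\tau(m)-\tau(r)-\tau(s)\big].
\end{align*}
The three brackets are non-negative, because on $[0,\hf]$ the function $\tau$ is $2$-Lipschitz, non-decreasing and concave. Suppose that all of them vanish. If $p=m$, then $p=q=r=s$ and $y$ has type (i). If $p>m$, then the first bracket gives $m\leq\qr$ and the second gives $m\geq\qr$. The third now gives $r=s=\qr$, so $y$ has type (ii).

\medskip\noindent\emph{Case 3: $u_1+u_4<0$.}
Put $s=-u_4=u_1+u_2+u_3$. The pair sums involving $u_4$ are negative and the other three are positive. In particular $|u_i|\leq u_1<s$ for $i\leq3$. We have
\[
A=2s+2\big(\tau(u_1)+\tau(u_2)+\tau(u_3)\big).
\]
If $u_1\leq\qr$, the sum in parentheses equals $2s$. If $u_1>\qr$, it is at least $\hf$, since $u_2+u_3>0$. In both cases $A\geq2s+2\tau(s)$.

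On the other hand, $\nu_i=s+u_i$ for $i\leq3$, and $\nu_4=0$. Hence
\[
\lambda_1,\lambda_2\leq\tau(s),\qquad\lambda_3\leq s+u_3^+,\qquad\lambda_4=(-u_3)^+.
\]
So $\Lambda\leq2\tau(s)+s+|u_3|<2\tau(s)+2s\leq A$, and $W(y)>2$.
\end{proof}

\section{Uniqueness of the optimal configuration}
\label{sec:unique}

\subsection{Kissing configurations with $40$ points}

Call a point of type (i), (ii) or (iii), or its image under a signed permutation, \emph{tight}. Call the $24$ points $\pm e_i\pm e_j$ \emph{roots}. The following properties can be read off from the three types.
\begin{itemize}
\item[(a)] A tight point that is not a root has no zero coordinate.
\item[(b)] If a tight point is not a root and has a coordinate $\pm1$, then its other coordinates have absolute value at most $\hf$.
\item[(c)] Let $y$ be tight with $y_1+y_2>1$, and let $J$ consist of one index from $\{1,2\}$ and one from $\{3,4\}$. Then $\sum_{i\in J}|y_i|\leq\frac32$, and equality implies $|y_i|=\qr$ for both $i\notin J$.
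\end{itemize}
For (c), note that the sum equals $1$ for type (i), and that for the other two types all coordinates have absolute value at least $\qr$.

\begin{proof}[Proof of uniqueness in Theorem \ref{thm:main}]
Let $S$ be a kissing configuration with $40$ points, and let $Y=S\cap\mathcal B$. Then $|Y|=32$, $|S\setminus Y|=8$, and equality holds throughout \eqref{eq:count}. So all points of $Y$ are tight, and equality holds in Lemma \ref{lem:edge} for every edge. By the next lemma, $Y$ contains all $24$ roots.

Let $x\in S$ be a point that is not a root. Comparing it with the roots by means of \eqref{eq:overlap}, we get
\[
\min(|x_i|,1)+\min(|x_j|,1)\leq1\qquad\text{for all }i\neq j.
\]
If $x\notin\mathcal B$, it follows that $x=\pm2e_i$ for some $i$. If $x\in\mathcal B$, then $|x_i|+|x_j|\leq1$ for all $i\neq j$, and $\norm{x}_1=2$ forces $x=(\pm\hf,\pm\hf,\pm\hf,\pm\hf)$.

Thus $S$ consists of the eight points $\pm2e_i$, the roots, and eight vertices of the cube $[-\hf,\hf]^4$. Adjacent vertices of the cube have overlap $\frac32$, so no two of these eight are adjacent. They therefore meet all $8\cdot4=32$ edges of the cube, and each edge has exactly one end among them. Since the graph of the cube is connected, they form one of its two parity classes. After changing the sign of one coordinate if necessary, $S=\mathcal M$.
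\end{proof}

\begin{lem}\label{lem:roots}
Let $Y$ be a kissing configuration of tight points for which equality holds in Lemma \ref{lem:edge} for every edge. Then $Y$ contains all roots.
\end{lem}

\begin{proof}
We first describe the intervals on a single edge, which we take to be $\alpha=e_1$, $\beta=e_2$. By Lemma \ref{lem:edge} there are numbers $0=s_0<s_1<\dots<s_m=1$ and points $y^1,\dots,y^m\in Y$ with
\[
y^l_1=s_l,\qquad y^l_2=1-s_{l-1}\qquad(1\leq l\leq m).
\]
If $m=1$, then $y^1$ is the root $e_1+e_2$. Suppose that $m\geq2$. Then no $y^l$ is a root, so by (a) none has a zero coordinate. The first two positions already contribute $s_l+(1-s_l)=1$ to $o(y^l,y^{l+1})$. Hence $y^l$ and $y^{l+1}$ have opposite signs in both remaining positions.

It follows that for $1\leq l\leq m-2$ the points $x=y^{l+2}$ and $y=y^l$ lie in the same open orthant. The set $J=\{i:|x_i|>|y_i|\}$ contains $1$ but not $2$, and
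\[
\sum_{i\in J}\big(|x_i|-|y_i|\big)=\sum_{i\notin J}\big(|y_i|-|x_i|\big)=\hf\norm{x-y}_1\geq1.
\]
Each term in these sums is less than $1$, so $|J|=2$. The same inequality gives
\[
\sum_{i\in J}|x_i|+\sum_{i\notin J}|y_i|\geq3.
\]
By (c) we conclude that
\begin{equation}\label{eq:quarters}
|x_i|=\qr\quad(i\notin J),\qquad |y_i|=\qr\quad(i\in J).
\end{equation}
In particular $s_l=y_1=\qr$ and $s_{l+1}=1-x_2=\frac34$. This cannot hold for two values of $l$, so $m\leq3$. The last point $x=y^m$ has $x_1=1$, and there are two possibilities.
\begin{itemize}
\item $m=2$. Applying (b) to $y^1$ and $y^2$ gives $s_1=\hf$, so $x_2=\hf$.
\item $m=3$. Then $x_2=\qr$. The point $y^1$ lies in the orthant of $x$ and has $y^1_2=1$. By \eqref{eq:quarters}, it has absolute value $\qr$ in the two positions where $|x_i|>\qr$.
\end{itemize}

Now suppose that some root is missing from $Y$. Its edge has $m\geq2$, so $Y$ contains a point $x$ that is not a root and has a coordinate $\pm1$. After a signed permutation we may assume that $1=x_1>x_2\geq x_3\geq x_4>0$. For $j=2,3,4$, take $\alpha=e_1$ and $\beta=e_j$. On this edge $x$ has the interval $(1-x_j,1)$, so it is the last of at least two points. By the description above, $x_j\in\{\qr,\hf\}$. Hence $x=(1,\hf,\qr,\qr)$.

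The edges $\{e_1,e_3\}$ and $\{e_1,e_4\}$ must then both have $m=3$, and their first points are
\[
(\qr,\qr,1,\hf)\qquad\text{and}\qquad(\qr,\qr,\hf,1).
\]
These two points of $Y$ have overlap $\frac32$, contradicting \eqref{eq:overlap}.
\end{proof}

\subsection{Packings in which every member has $40$ neighbours}

Theorem \ref{thm:main} also determines the packings that are optimal around each of their members. The following result contains the uniqueness theorem for lattices from \cite{miller} as a special case.

\begin{thm}\label{thm:packing}
Let $\{x+K_4:x\in P\}$ be a non-empty packing in which every member touches $40$ others. Then $P$ is obtained from $D_4^+$ by a signed permutation of coordinates and a translation.
\end{thm}

\begin{proof}
By Theorem \ref{thm:main} we may assume that $\{0\}\cup\mathcal M\subset P$. The same theorem shows that $x+r\in P$ for every $x\in P$ and every root $r$. The roots generate $D_4$, so $P+D_4=P$, and therefore $D_4^+\subseteq P$.

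Let $y\in P\setminus D_4$, so that $y$ has $\ell^1$-distance at least $2$ from $D_4$. Let $f_i\leq\hf$ be the distance from $y_i$ to $\Z$, and suppose that $f_1$ is the largest of these numbers. Round every coordinate of $y$ to a nearest integer. If the resulting sum is odd, replace the first coordinate by an integer of the other parity at distance $1-f_1$ from $y_1$. This produces a point of $D_4$ whose distance from $y$ is at most
\[
(1-f_1)+f_2+f_3+f_4\leq1+2f_1\leq2.
\]
Equality must hold, so all $f_i$ equal $\hf$. Such a point either belongs to $D_4^+$ or has distance $1$ from it, and the latter is impossible in a packing. Hence $P=D_4^+$.
\end{proof}

Lemma \ref{lem:triangle} does not carry over to dimension five, where a triangle lies in four facets. The points
\[
(1,\hf,\qr,\qr,0),\qquad(\qr,1,\hf,-\qr,0),\qquad(\hf,\qr,1,0,\qr)
\]
have pairwise overlap $1$, and each of them places weight $\qr$ on the triangle $\{e_1,e_2,e_3\}$. Determining $\kappa_T(K_5)$ by this method would therefore require different weights.

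\end{document}
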